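\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{PropositionIntro}[TheoremIntro]{Proposition}
\newtheorem*{Convention}{Notational convention}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mM}{\mathbb{M}_\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Non-injectivity on Cartan-Hadamard surfaces]{Non-injectivity of the geodesic ray transform on Cartan-Hadamard surfaces at every rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no rate of decay makes the geodesic ray transform injective on all Cartan-Hadamard surfaces. For any prescribed rate we construct a smooth, complete, simply connected surface with curvature at most $-1$, and a non-zero smooth function which decays at that rate and integrates to zero over every geodesic. Such functions can even be dense in the space of all smooth functions.
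\end{abstract}

\maketitle

\section{Introduction and statement of main results}

On the Euclidean and hyperbolic planes, a continuous function which is small enough at infinity is determined by its integrals over geodesics. In $\mR^2$ it suffices that $f=O(|x|^{-\eta})$ with $\eta>1$ (Helgason \cite{Hel99} for $\eta>2$, Jensen \cite{Jen04} in general). In $H^2$ it suffices that $f=O(\e^{-d(x,o)})$ (Helgason \cite{Hel94}). The size of $f$ is the only hypothesis in these theorems.

The natural setting with variable curvature is a Cartan-Hadamard surface, that is, a smooth, complete, simply connected surface $M$ with Gaussian curvature $K\le0$. For compactly supported functions, injectivity follows from the work of Mukhometov \cite{Muk77}. Lehtonen \cite{Leh16} proved it when $-K_0\le K\le0$ and both $f$ and $\nabla f$ are $O(\e^{-\eta d(x,o)})$ with $\eta>\frac52\sqrt{K_0}$. He also obtained polynomial rates when the curvature decays. Lehtonen, Railo and Salo \cite{LRS18} extended this to tensor fields in dimension $n$, with $\eta>\frac{n+1}2\sqrt{K_0}$. Further results concern asymptotically hyperbolic \cite{GGSU19} and asymptotically conic manifolds \cite{GLT19,VZ22}.

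All these results for functions without compact support restrict the geometry at infinity. On compact surfaces no curvature condition is needed: by the recent preprint \cite{TT26}, the transform is injective on every non-trapping surface with strictly convex boundary. One may therefore expect that the theorems of Helgason and Jensen hold on every Cartan-Hadamard surface, at least for very fast decay. We prove that they do not.

By a \emph{decay rate} we mean a non-increasing integrable function $\phi\colon[0,\infty)\to(0,\infty)$. Given a base point $o\in M$, let
$$
C_\phi(M)=\{f\in C(M): |f(x)|\le C\phi(d(x,o))\text{ for some $C$ and all $x$}\}.
$$
For $f\in C_\phi(M)$ the geodesic ray transform
$$
If(\gamma)=\int_{-\infty}^\infty f(\gamma(s))\,ds
$$
converges absolutely on every unit speed geodesic $\gamma$.

\begin{TheoremIntro}\label{thm1}
For every decay rate $\phi$ there are a Cartan-Hadamard surface $M$ with $K\le-1$, a point $o\in M$ and a non-zero function $f\in C^\infty(M)$ such that $|f(x)|\le\phi(d(x,o))$ for all $x$ and $If(\gamma)=0$ for every geodesic $\gamma$.
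\end{TheoremIntro}

The second theorem shows that the kernel can be very large, and that the geometry of a bounded region cannot prevent this.

\begin{TheoremIntro}\label{thm2}
Let $\kappa\in\{0,-1\}$, let $\phi$ be a decay rate, and let $B$ be a closed geodesic ball with centre $o$ in a Cartan-Hadamard surface with $K\le\kappa$. Then $B$ embeds isometrically in a Cartan-Hadamard surface $M$ with $K\le\kappa$ for which
$$
\{f\in C^\infty(M)\cap C_\phi(M): If=0\}
$$
is dense in $C^\infty(M)$, in the topology of locally uniform convergence of all derivatives.
\end{TheoremIntro}

The surface has to depend on the rate, by the following simple consequence of a theorem of Pestov and Uhlmann \cite{PU05}.

\begin{PropositionIntro}\label{prop3}
For every Cartan-Hadamard surface $M$ with a base point there is a decay rate $\phi$ such that $I$ is injective on $C_\phi(M)$.
\end{PropositionIntro}

The curvature of our surfaces is not bounded below, and we do not control $\nabla f$, so there is no conflict with \cite{Leh16,LRS18}. We make no claim about bounded curvature, about functions with decaying gradient, or about higher dimensions.

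The earlier counterexamples known to us are of a different kind. The functions of Zalcman \cite{Zal82} and Armitage \cite{Arm94} on $\mR^2$ decay along each line but not uniformly. Boman's example \cite{Bom93} involves a weight. The example of Jathar and Railo \cite{JR26} concerns a discrete transform and has quadratic decay.

The surface and the function are built together, on an increasing sequence of convex polygons. At each stage the integral of $f$ over a geodesic is an error, which we split between the two ends of the geodesic. We cancel the error on the geodesics that end at vertices, and then concentrate a large amount of negative curvature at the vertices. Geodesics leaving through different edges now enter disjoint regions, where their errors can be corrected independently. The main point, Lemma \ref{contraction}, is that one such step contracts the error in a suitable norm, using a correction of bounded size in a layer of bounded thickness. After normalization the step is invariant under affine maps, so it can be repeated indefinitely in thinner and thinner layers.

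Some ingredients are known. The reduction of the hyperbolic transform to the Euclidean one is as in \cite{Kur94}, the smoothing of cone points is as in \cite{GT87}, and the fibrewise Hilbert transform is a standard tool since \cite{PU05}. Building a null function from increasingly oscillatory layers goes back at least to \cite{Bom93}.

Section 2 fixes the setting. Section 3 constructs functions in the plane whose transforms have a prescribed form near a pencil of lines. Section 4 contains the contraction estimate, and Section 5 the proofs of the main results.

\begin{Convention}
Constants denoted by $C$ or $C(a,b,\dots)$ may change between occurrences, while numbered constants are fixed. We fix $\alpha=1/100$, an even function $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and a function $\beta\in C_c^\infty((1,2))$ with $\int\beta=1$.
\end{Convention}

\section{Setting and preliminaries}

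Fix $\kappa\in\{0,-1\}$. Let $\mM=\{z\in\mR^2:1+\kappa|z|^2>0\}$, with the metric
$$
w|dz|^2-\kappa w^2\langle z,dz\rangle^2,\qquad w=(1+\kappa|z|^2)^{-1}\ge1 .
$$
This is the Euclidean plane or the Klein model of $H^2$, and its geodesics are straight lines. If $dl$ is the Euclidean length element of any affine coordinate system, then along each line the Riemannian length element is
\begin{equation}\label{length}
ds=c\,w\,dl,
\end{equation}
where $c>0$ depends only on the line and on the coordinate system.

A \emph{polygon} is a compact disc $P$ with a smooth metric such that $K\le\kappa$, $K=\kappa$ near $\partial P$, and $\partial P$ consists of finitely many geodesic edges meeting at interior angles in $(0,\pi)$. It is a CAT(0) space, and this remains true if interior cone points of angle greater than $2\pi$ are allowed. Thus geodesics minimize length, and closed connected locally convex subsets are convex \cite[Chapter II.4]{BH99}.

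A \emph{source} on $P$ is a smooth real function $F(z,\xi)$ on the unit tangent bundle, supported over the interior of $P$, such that
$$
\bar F(z)=F(z,\xi)+F(z,-\xi)
$$
does not depend on $\xi$. For an oriented maximal geodesic $\gamma$ of $P$ put $IF(\gamma)=\int F(\gamma,\dot\gamma)\,ds$. If $\gamma^{-1}$ is the reversed geodesic, then
\begin{equation}\label{split}
\int_\gamma\bar F\,ds=IF(\gamma)+IF(\gamma^{-1}).
\end{equation}
We call $F$ \emph{reduced} if $IF(\gamma)=0$ whenever $\gamma$ ends at a vertex.

We write affine coordinates as $y=t+ix$. A point $(\theta,p)$ of $\cL=\mR^2$ represents the oriented line $l\mapsto(l+ip)\e^{i\theta}$. The angle $\theta$ is not reduced modulo $2\pi$. For $|\theta|<\pi/2$ this line is the graph of $t\mapsto x+tv$, where
\begin{equation}\label{slope}
v=\tan\theta,\qquad x=p\sec\theta .
\end{equation}
The Radon transform is $Rf(\theta,p)=\int f((l+ip)\e^{i\theta})\,dl$.

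A \emph{selector} with centre $\psi$ and margin $\vartheta\in(0,\pi/4)$ is a smooth function $\omega\colon\mR\to[0,1]$ supported in $|\theta-\psi|\le\pi/2+\vartheta$, with $|\omega'|\le C/\vartheta$ and $\sum_{j\in\mathbb Z}\omega(\theta+j\pi)=1$. It equals $1$ for $|\theta-\psi|\le\pi/2-\vartheta$. An \emph{elementary source} is a product $F=\omega(\theta)f(y)$ with $f\in C_c^\infty(\mR^2)$ real, and we put $RF=\omega Rf$. We may also regard $\omega$ as a function of the direction $\e^{i\theta}$. On a region isometric to a part of $\mM$, the function $w^{-1}F$ is then a source, and by \eqref{length} its integrals are $c\,RF$. A \emph{ray issuing from the support} of $F$ is a ray that starts in $\supp f$ with direction in $\supp\omega$.

We write $|u|_0$ for the supremum norm, $[u]$ for the $\alpha$-H\"older seminorm, and $\norm u=|u|_0+[u]$. On $\cL$, the seminorm in $p$ alone, uniformly in $\theta$, is $[u]_p$. We have $[u]\le2|u|_0^{1-\alpha}\operatorname{Lip}(u)^\alpha$. If $u$ vanishes on the boundary of its domain, extension by zero does not increase these seminorms.

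The Hilbert transform $Hu(x)=\pi^{-1}\,\mathrm{p.v.}\int u(x')(x-x')^{-1}dx'$ has multiplier $-i\operatorname{sgn}\xi$. It satisfies $[Hu]\le C[u]$. Estimating the integral with the H\"older seminorm of exponent $\alpha/2$ gives
\begin{equation}\label{hilbert}
|Hu|_0\le C(|u|_0[u])^{1/2}\qquad\text{if }\supp u\subset[-2,2].
\end{equation}
On $\cL$ the operator $H$ acts in the variable $p$.

The first lemma cancels an error at a vertex exactly.

\begin{Lemma}\label{vertex}
Let $J=\{\theta:|\theta-\psi|<\pi/2-2\vartheta\}$, where $0<\vartheta<\pi/4$, and let $\mathcal V=\{-l\e^{i\theta}:l>0,\ \theta\in J\}$. For $r\in C_c^\infty(J)$ and $0<\tau<1$ there is an elementary source $F=\omega f$ with $\supp f\subset\mathcal V\cap\{|y|\le2\tau\}$ such that
$$
RF(\theta,0)=-r(\theta),\qquad|f|_0\le C|r|_0/\tau,\qquad\norm{RF}\le C(\tau^{-\alpha}+\vartheta^{-\alpha})\norm r .
$$
Every ray issuing from its support leaves $\mathcal V$ within distance $C\tau/\vartheta$ of the origin.
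\end{Lemma}

\begin{proof}
Let $\omega$ have centre $\psi$ and margin $\vartheta$, and put $f(-l\e^{i\theta})=-\tau^{-1}\beta(l/\tau)r(\theta)$. The first two claims hold because $\omega=1$ on $J$ and $\omega=0$ on $J+j\pi$ for $j\ne0$. For $\tau=1$ we have $\norm{Rf}\le C\norm f\le C\norm r$. Changing $\tau$ replaces $Rf(\theta,p)$ by $Rf(\theta,p/\tau)$, which gives the third claim. The last one holds because each direction in $\supp\omega$ makes an angle of at least $\vartheta$ with every vector of $\mathcal V$.
\end{proof}

If we use this at a vertex of a polygon with $\tau$ small, the added source has no effect on geodesics ending at other vertices. Hence \emph{every source can be made reduced by changing it in arbitrarily small neighbourhoods of the vertices.}

\begin{Lemma}\label{smoothing}
On a surface of curvature $\kappa$, consider a cone point of angle $2\pi\Theta>2\pi$. For small $\rho>0$, a disc of radius $O(\rho)$ around it can be replaced by a smooth disc of diameter $O(\rho)$, so that the new metric is smooth and $-C(\Theta)\rho^{-2}\le K\le\kappa$.
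\end{Lemma}

\begin{proof}
Let $\sn r$ be $r$ if $\kappa=0$ and $\sinh r$ if $\kappa=-1$. The cone metric is $dr^2+\Theta^2\sn^2r\,d\psi^2$. Choose a smooth convex function $G(z)$ which equals $\max(z,1)$ outside a compact subset of $(0,\Theta)$. For $r>-\rho$ use the metric $dr^2+J^2d\psi^2$, where
$$
J=\sn(r+\rho)\,G(z),\qquad z=\Theta\sn r/\sn(r+\rho).
$$
Then $J=\sn(r+\rho)$ for $r\le0$, and $J=\Theta\sn r$ for $r\ge C(\Theta)\rho$. The bounds for $K=-J''/J$ follow from $J''=-\kappa J+\sn(r+\rho)G''(z)(z')^2$.
\end{proof}

\section{The ray transform near a pencil of lines}

In this section and the next, $S$ is a large parameter and
\begin{gather*}
T=S^4,\qquad\ell=T/8,\qquad N=\lceil S^{5+1/20}\rceil,\\
h=ST\sin(\pi/N)\sim\pi S^{-1/20},\qquad m=S^\eps,\qquad\mu=m/h .
\end{gather*}
The number $\eps\in(0,10^{-3}]$ will be fixed before $S$. Constants are independent of $S$ unless indicated, and $o(1)$ refers to $S\to\infty$, uniformly in all data. A function is \emph{negligible} on a set if the norm $\norm\cdot$ of its restriction is $O(S^{-n})$ for every $n$.

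A \emph{profile} is a function $\Phi(x)=\int\e^{ix\xi}a(\xi)\,d\xi$ such that
$$
a\in C_c^\infty((S^{1/100},S^2)),\qquad\norm{(\partial_\xi\xi)^ja}_{L^1}\le C(j)m^{2j+2}\quad(j\ge0).
$$
Since $m^2\le S^{1/500}$, integration by parts gives
\begin{equation}\label{Phitail}
|\Phi^{(j)}(x)|\le C(j,n)(S|x|)^{-n}\qquad\text{for }|x|\ge1/8 .
\end{equation}

With $D=-i\partial$, define $\Pi_\lambda u=(1-\chi(D/\lambda))(u-iHu)$. This function has only frequencies below $-\lambda$. If $u$ is supported in $|v|\le1/\lambda$, then
\begin{equation}\label{Utail}
|(\Pi_\lambda u)^{(j)}(v)|\le C(j,n)|u|_0\lambda^j(\lambda|v|)^{-n}\qquad\text{for }|v|\ge2/\lambda .
\end{equation}

The next lemma is a localized form of the Fourier slice theorem. It is essential that the bound for $f$ uses only the H\"older norm of $u$.

\begin{Lemma}\label{pencil}
Let $\lambda\in\{S,S^2\}$. Let $u$ be smooth, real and supported in $|v|\le1/\lambda$, with $\norm u\le S$, and put $U=\Pi_\lambda u$. Let $\Phi$ be a profile with frequencies at most $\Xi$, and let $t_0=(2/\ell+\Xi/\lambda)^{-1}$. For either choice of sign there is an elementary source $F=\omega f$, with centre $0$ and margin $\pi/6$, such that:
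\begin{enumerate}
\item $|f|_0\le C(S)$, and $\supp f\subset\{|x|\le|t|/5,\ t_0\le\pm t\le\ell\}$.
\item For $|\theta|\le\pi/4$, in the coordinates \eqref{slope} and up to a negligible term,
$$
RF=\sec\theta\,\re\Big(\Phi(\mp x)\int\beta(\zeta)\,U(v\pm\zeta x/\ell)\,d\zeta\Big).
$$
\item $RF$ is negligible outside the box $|\theta|\le S^{1/2}/\lambda$, $|p|\le1/8$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\nu<0$ put
$$
a_\tau(\nu)=\int a(\xi)\,\ell\beta(\ell\tau-\ell\xi/|\nu|)\,d\xi,\qquad U_\tau=a_\tau(D)U .
$$
Then $U_\tau$ is a Schwartz function which depends smoothly on $\tau$ and vanishes unless $1/\ell\le\tau\le1/t_0$. Define $\tilde f(t,x)=t^{-2}\re U_{1/|t|}(x/t)$ for $\pm t>0$, and $\tilde f=0$ otherwise. We have
\begin{align*}
\int\tilde f(t,x+tv)\,dt&=\re\int U_\tau(v\pm\tau x)\,d\tau,\\
\int a_\tau(\nu)\e^{\pm i\nu\tau x}d\tau&=\Phi(\mp x)\int\beta(\zeta)\e^{\pm i\nu\zeta x/\ell}d\zeta .
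\end{align*}
Hence $R\tilde f$ is given exactly by the formula in (2), for all $|\theta|<\pi/2$.

Applying $\nu\partial_\nu$ to $a_\tau$ amounts to applying $\partial_\xi\xi$ to $a$. The multiplier $b_\tau$ of the map $u\mapsto U_\tau$ is therefore supported in $\nu\le-\lambda$ and satisfies
$$
|\partial_\tau^k\partial_\nu^jb_\tau(\nu)|\le C(j,k)\,\ell^{k+1}m^{2j+2}|\nu|^{-j}.
$$
Its dyadic pieces have kernels bounded in $L^1$ by $C(S)$. The part of $u$ at frequency $2^j$ is bounded by $C2^{-j\alpha}\norm u$. Summation gives $|\tilde f|_0\le C(S)$.

Integration by parts in $\nu$ shows that $U_\tau(v)$ and all its derivatives in $(\tau,v)$ are $O((S|v|)^{-n})$ for $|v|\ge1/10$ and every $n$. So $f=\chi(10x/t)\tilde f$ differs from $\tilde f$ by $O(S^{-n})$ in every Schwartz seminorm. This proves (1) and (2).

Consider a line outside the box with $|\theta|<\pi/2$. If $|x|\ge\max(1/8,\ell|v|/4)$, use \eqref{Phitail}. Otherwise $|v|\ge S^{1/2}/\lambda$ and $|v\pm\zeta x/\ell|\ge|v|/2$, so that \eqref{Utail} applies, or else $|v|\le1$ and $|x|\ge1/8$, so that \eqref{Phitail} applies again. In all cases the local H\"older norm of $R\tilde f$ in $(x,v)$ is $O(S^{-n}(1+|x|+|v|)^{-n})$ for every $n$. This gives (3) for $|\theta|\le\pi/2$. The remaining directions in $\supp\omega$ are covered by $Rf(\theta+\pi,-p)=Rf(\theta,p)$.
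\end{proof}

The contraction ultimately comes from the next lemma, in which the range of $Y$ lies in an interval of length less than $2$.

\begin{Lemma}\label{peak}
There is a function $\Psi(x)=\int\e^{ix\xi}a(\xi)\,d\xi$, with $a\in C_c^\infty((0,\infty))$ real and $\Psi(0)=1$, such that
$$
Y=\mathbf 1_{x>0}\re(1-\Psi)-H\big(\mathbf 1_{x>0}\im(1-\Psi)\big)
$$
satisfies $|Y-\frac14|\le0.87$.
\end{Lemma}

\begin{proof}
First take $a(\xi)=\e^{-\xi}$ for $\xi>0$. Then $1-\Psi=x/(x+i)$, and partial fractions give
$$
Y(x)=\frac{x^2\mathbf 1_{x>0}}{1+x^2}+\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{z\,dz}{(1+z^2)(x-z)}
=\frac{x^2\mathbf 1_{x>0}-\frac12}{1+x^2}+\frac{x\log|x|}{\pi(1+x^2)} .
$$
The first term on the right lies in $[-\frac12,1]$. The second has modulus at most $1/(\pi\e)<0.118$. Thus $|Y-\frac14|\le0.868$.

Now approximate $\e^{-\xi}$ in $L^2((1+\xi^2)d\xi)$ by real functions in $C_c^\infty((0,\infty))$ with integral $1$. The change in $\Psi$ is small in $W^{1,2}(\mR)$ and vanishes at $0$, so it stays small in $W^{1,2}$ after multiplication by $\mathbf 1_{x>0}$. Hence the change in $Y$ is uniformly small.
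\end{proof}

Fix this $\Psi$, and put
$$
Q(x)=\mathbf 1_{|x|\le h}\big(1-\Psi(\mu(x+h))\big)\big(1-\Psi(\mu(x-h))\big).
$$

\begin{Lemma}\label{gain}
There is a constant $C_0$, independent of $\eps$, with the following property. For large $S$ there is a profile $\Gamma$, with frequencies at most $2\mu m$ and $\norm Q+\norm\Gamma\le S^{0.06\alpha}$, such that $Z(x)=Q(x)+\Gamma(-x)$ satisfies
\begin{align*}
|\re Z|_0&\le0.88,&|\im Z|_0&\le C_0/\log S,\\
|H\re Z|_0&\le C_0\log m,&|H\im Z|_0&\le0.3 .
\end{align*}
\end{Lemma}

\begin{proof}
Let $Q_2=\im Q$ and $Y_Q=\re Q-HQ_2$. Since $Q(-x)=\overline{Q(x)}$, the function $Y_Q$ is even. The difference between $Q_2$ and $\mathbf 1_{x>-h}\im(1-\Psi(\mu(x+h)))$ is negligible on $x\le h/2$ and has $L^1$ norm $O(1/\mu)$. Its Hilbert transform is therefore $O(1/m)$ on $x\le0$. So $Y_Q(x)=Y(\mu(x+h))+o(1)$ there, and
$$
|Y_Q-\tfrac14|\le0.87+o(1)\quad\text{on }\mR,\qquad Y_Q=o(1)\quad\text{for }|x|\ge2h .
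$$
The function $Q$ is bounded, has Lipschitz constant $O(\mu)$ and is supported in $[-h,h]$. Hence $|HY_Q|_0=|H\re Q+Q_2|_0\le C\log m$.

The function $Y_Q-Q=-i(Q_2-iHQ_2)$ has only negative frequencies. Define
$$
\Gamma_1(-x)=\big(\chi(D/(\mu m))-\chi(hD)\big)(Y_Q-Q)(x).
$$
From $\norm{Q_2}_{L^1}\le C/\mu$ and $\norm{Q_2'}_{L^2}^2\le C\mu$ we get
$$
|\partial_\xi^j\widehat{Q_2}|\le Ch^j/\mu,\qquad\int_{|\xi|\ge\Xi}|\widehat{Q_2}|\,d\xi\le C(\mu/\Xi)^{1/2}.
$$
As $h|\xi|\le2m^2$ on its frequency support, $\Gamma_1$ is a profile, and $|\Gamma_1|_0\le C$. The same estimates show that the Fourier transform of $Q+\Gamma_1(-\,\cdot\,)-Y_Q$ has $L^1$ norm $O(m^{-1/2})$.

Next consider the profile
$$
W(x)=\frac{80}{\log S}\int_{S^{1/80}}^{S^{1/40}}\Psi(\xi x)\,\frac{d\xi}\xi .
$$
Because $\int|\Psi-\mathbf 1_{[-1,1]}|\,dx/|x|<\infty$, we have $W=W_0+O(1/\log S)$, where $0\le W_0\le1$ and $W_0=1$ on $|x|\le S^{-1/40}$. This interval contains $[-2h,2h]$. Moreover $H\re W=\im W$ and $H\im W=-\re W$.

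Put $\Gamma=\Gamma_1-W/4$. Then $Z=Y_Q-W(-\,\cdot\,)/4$ up to a term whose Fourier transform is $O(m^{-1/2})$ in $L^1$, and the four bounds follow. The H\"older bound holds because $Q$ and $\Gamma$ are bounded and have Lipschitz constants $O(\mu m)=O(S^{0.052})$.
\end{proof}

We now fix $\eps$ so that $2C_0^2\eps\le0.01$, and put $L=2C_0\log m$. If a complex number $E$ satisfies $|\re E|\le1$ and $|\im E|\le L$, Lemma \ref{gain} gives
\begin{equation}\label{matrix}
|\re(EZ)|_0\le0.89,\qquad|H\re(EZ)|_0\le0.8L .
\end{equation}

\section{Contraction of the error}

For a function $e$ on $\cL$, consider decompositions $e=e_0+e_1$ into real Lipschitz functions, compactly supported in $\{|\theta|<\pi,\ |p|<1\}$ and $\{|\theta|<\pi,\ |p|<T/2\}$ respectively. Let $\cN(e)$ be the infimum of the numbers $a$ for which some decomposition satisfies
\begin{equation}\label{class}
\begin{gathered}
|e_0|_0\le a,\qquad|He_0|_0\le aL,\qquad\norm{e_1}\le aS^{-2},\\
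[e_0]_p\le aS^{0.1\alpha},\qquad[e_0]\le aS^{3.5\alpha}.
\end{gathered}
\end{equation}
This is a norm on the Lipschitz functions supported in the larger box, and $\cN(e)\le S^2\norm e$. Mollification does not increase the quantities in \eqref{class}, and it converges in $\norm\cdot$ on Lipschitz functions. So if $e$ is smooth and $\cN(e)<a$, both $e_0$ and $e_1$ can be taken smooth.

A \emph{gate} is a segment $\sigma=\{t=0,\ |x|\le h_\sigma\}$ with $0<h_\sigma<1$. The lines crossing it in the direction of increasing $t$ form the convex set
$$
\cL_\sigma=\{|\theta|\le\pi/2,\ |p|\le h_\sigma\cos\theta\}.
$$
A \emph{datum} on $\sigma$ is a Lipschitz function on $\cL$ which vanishes outside $\cL_\sigma$. A datum $e$ is \emph{$a$-admissible} if there is an elementary source $F^0=\omega f^0$, with centre $0$ and margin $\pi/6$, such that
\begin{equation}\label{admissible}
\begin{gathered}
\supp f^0\subset\{|x|\le t/5,\ h_\sigma\le t\le T/4\},\\
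|f^0|_0\le C_1a,\qquad\cN(e+RF^0)<a .
\end{gathered}
\end{equation}
The constant $C_1=C_1(S)$ is chosen in Lemma \ref{contraction}. Rays issuing from the support of $F^0$ do not meet $\sigma$, since $\sqrt3-\frac15>1$. An $a$-admissible datum satisfies $|e|_0\le C(S)a$.

Beyond the gate we place a surface $\Sigma$. It consists of the half-plane $t\ge0$ and two sectors of infinite angle, with apices $\pm ih_\sigma$, attached along the rays $\{t=0,\ \pm x\ge h_\sigma\}$. It projects naturally to the plane. The part over $\{|y|>1\}$ is the universal cover of that set and has a polar angle $\psi\in\mR$. We label a ray going to infinity in $\Sigma$ by the point $(\theta,p)\in\cL$ that represents its projection and has $\theta=\lim\psi$.

The \emph{row} is the broken line in $\Sigma$ with vertices and edges
$$
q_n=T\e^{i\psi_n},\qquad\psi_n=2\pi n/N,\qquad\sigma_n=[q_n,q_{n+1}],\qquad n\in\mathbb Z .
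$$
It covers the boundary of a regular $N$-gon. For $\Lambda\ge0.99$ define coordinates $y'=t'+ix'$ by
\begin{equation}\label{child}
y=\tfrac12(q_n+q_{n+1})+\Lambda\,\e^{i\psi_{n+1/2}}(t'+ix'/S).
\end{equation}
In these coordinates $\sigma_n$ is a gate with $h_{\sigma_n}=h/\Lambda$. The points of $\cL_{\sigma_n}$ correspond to the lines $(\theta,p)$ which meet $\sigma_n$ and have $|\theta-\psi_{n+1/2}|\le\pi/2$. A function $e$ on $\cL$ \emph{induces} on $\sigma_n$ the function which equals $e(\theta,p)\,dl'/dl$ on $\cL_{\sigma_n}$ and zero elsewhere.

\begin{Lemma}\label{contraction}
If $S$ is large, there is $C_1=C_1(S)$ with the following property. For every smooth $e$ with $\cN(e)<a$ there is a finite sum $F^1=\sum\omega_jf_j$ of elementary sources, placed on $\Sigma$ strictly inside the row, such that:
\begin{enumerate}
\item $\sum|f_j|_0\le C_1a$. Rays issuing from the supports stay in the set $\{|y|>1,\ |\psi|<3\pi\}$ until they cross the row. The integral of $F^1$ along the maximal ray labelled $(\theta,p)$ is $RF^1(\theta,p)$.
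\item For every $n$ and every $\Lambda\ge0.99$, the function $e+RF^1$ induces a $0.95a$-admissible datum on $\sigma_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $a=1$ and that $e_0,e_1$ are smooth and satisfy \eqref{class}.

\emph{Step 1: the error at a vertex.} Near $q_n$ use the coordinates $y=q_n+\e^{i\psi_n}(t+ix)$. The line with intercept $x$ and slope $v$ in these coordinates has
\begin{equation}\label{local}
\theta=\psi_n+\arctan v,\qquad p=(x-Tv)/\sqrt{1+v^2}.
\end{equation}
Let $u_n(v)$ be the value of $e_0$ at $x=0$. It is supported in $|v|\le2/T$. The rescaled function $\tilde u_n(z)=u_n(-z/T)$ equals $e_0(\psi_n+O(T^{-1}),z+O(T^{-2}))$ on $|z|\le2$, with the error terms bounded in $C^1$. By \eqref{class},
\begin{gather*}
[\tilde u_n]\le CS^{0.1\alpha},\qquad|\tilde u_n-e_0(\psi_n,\cdot)|_0\le CS^{-0.5\alpha},\\
|\tilde u_{n+1}-\tilde u_n|_0\le C[e_0]N^{-\alpha}\le CS^{-1.5\alpha}.
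\end{gather*}
Put $U_n=\Pi_{S^2}u_n$. Since $\norm{u_n}_{L^1}\le4/T$, the function $u_n-iHu_n-U_n$ is $O(S^{-2})$ and has Lipschitz constant $O(1)$. Together with \eqref{hilbert} this yields
\begin{gather}
|\re U_n|_0\le1+o(1),\qquad|\im U_n|_0\le L+o(1),\label{size}\\
\begin{gathered}
\norm{u_n-\re U_n}\le CS^{-2+2\alpha},\\
[u_n]+[U_n]\le CS^{4.1\alpha},\qquad|U_{n+1}-U_n|_0\le CS^{-0.7\alpha}.
\end{gathered}\label{regularity}
\end{gather}

\emph{Step 2: cancellation at the vertices.} At each $q_n$ apply Lemma \ref{pencil} with the lower sign, $\lambda=S^2$, $u=-u_n$ and $\Phi(x)=\Psi(\mu Sx)$. Place the resulting source $F_n$ on the sheet of $q_n$. It vanishes unless $|\psi_n|\le\pi+o(1)$, so there are $O(N)$ of them.

The function $RF_n$ is negligible except on lines which have $|\theta-\psi_n|\le S^{-3/2}$ and pass within $h/(2S)$ of $q_n$. The edges have length $2h/S$. So these lines cross the row in the two edges at $q_n$, away from the other vertices.

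Let $r_n(\theta)$ be the value of $e+\sum_jRF_j$ on the line through $q_n$ with direction $\theta$, for $|\theta-\psi_n|\le\pi/2+\pi/N$. It is smooth. Its support lies in $|\theta-\psi_n|<\pi/2-\pi/N$, because all terms vanish on lines that miss a compact subset of the open $N$-gon. The source $F_n$ contributes $-\sqrt{1+v^2}\re U_n(v)$ up to a negligible term, and the other sources contribute negligibly. The contribution of $e_1$ has norm at most $CS^{-2}T^\alpha$. By \eqref{Utail} and \eqref{regularity},
$$
\norm{r_n}\le CS^{-2+4\alpha}.
$$

Apply Lemma \ref{vertex} at $q_n$ to $r_n$, with $\tau=S^{-8}$ and $\vartheta=\pi/(2N)$, and call the result $F_n'$. Since $\tau/\vartheta=o(h/S)$, it affects only the two edges at $q_n$ and no other vertex. Moving the origin back from $q_n$ costs a factor $CT^\alpha$, so
\begin{equation}\label{tiny}
\norm{RF_n'}\le CS^{-2+16\alpha}.
\end{equation}

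Put $F^1=\sum(F_n+F_n')$. Then $e+RF^1$ vanishes on the boundary of each $\cL_{\sigma_n}$, so it induces a datum on each edge. A ray issuing from the support of $F_n$ starts in $|y|\ge7T/8$, at an angle less than $3\pi/4$ with the outward radial direction. It therefore avoids the unit disc, and its label $\theta$ is the one in the support of the selector. The same holds for $F_n'$. Finally $F_n'=0$ unless $|\psi_n|\le\pi+\frac23\pi+\frac12\pi+o(1)$. This proves (1) for a suitable $C_1(S)$.

\emph{Step 3: the induced datum.} Fix $n$ and take $\Lambda=1$. From now on $(\theta,p)$ and $(x,v)$ refer to the coordinates \eqref{child}. Let $e'$ be the induced datum, and put
$$
E(v)=U_n(v/S),\qquad\text{so that}\qquad E=\Pi_S(u_n(\cdot/S)),\quad[E]\le CS^{3.1\alpha}.
$$
Call a function $r$ \emph{small} if $|r|_0+[r]_p=o(1)$ and $[r]=o(S^{3.5\alpha})$. We claim that
\begin{equation}\label{induced}
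e'=\sec\theta\,\re\big(E(v)Q(x)\big)+\text{small}.
\end{equation}
Both $e'$ and the main term vanish on the boundary of $\cL_{\sigma_n}$ and are extended by zero. It is thus enough to work on $\cL_{\sigma_n}$.

On this set the old line coordinates are functions of the new ones with Lipschitz constant at most $CST$. The factor $dl'/dl=(\cos^2\theta+S^{-2}\sin^2\theta)^{-1/2}$ is at most $S$ and has Lipschitz constant at most $S^2$. Inducing therefore multiplies $\norm\cdot$ by at most $CS^{1+5\alpha}$. By \eqref{class} and \eqref{tiny}, the terms $e_1$ and $RF_j'$ contribute $O(S^{-1+21\alpha})=o(1)$ in norm. Only $e_0$, $RF_n$ and $RF_{n+1}$ remain. For $|v|\ge1/2$ these and the main term of \eqref{induced} are negligible, so let $|v|\le1$.

In the coordinates at $q_j$, where $j=n$ (upper sign) or $j=n+1$ (lower sign), our line has slope and intercept
$$
v_j=v/S+O(1/N),\qquad x_j=(x\pm h)(1+O(1/N))/S .
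$$
The error terms depend only on $v$ and are bounded in $C^1$. Up to a term of norm $o(1)$, Lemma \ref{pencil} now gives
$$
e'\cos\theta=e_0-\re\big(\Psi(\mu(x+h))A_n\big)-\re\big(\Psi(\mu(x-h))A_{n+1}\big),
$$
where $A_j=\int\beta(\zeta)U_j(v_j-\zeta x_j/\ell)\,d\zeta$ and $e_0$ is evaluated by inserting $(x_n,v_n)$ in \eqref{local}.

Each of the functions $r=e_0-\re E$ and $r=A_j-E$ satisfies
\begin{equation}\label{remainder}
|r|_0+[r]_p\le CS^{-0.7\alpha},\qquad[r]\le CS^{3.1\alpha}.
\end{equation}
Indeed, the seminorms of $e_0$ and $A_j$ in $x$ are at most $C[e_0]_pS^{-\alpha}$ and $C[U_j](S\ell)^{-\alpha}$, and both are $O(S^{-0.9\alpha})$. Replacing $v_j$ by $v/S$ in $u_j$ or $U_j$ costs at most $CS^{4.1\alpha}N^{-\alpha}\le CS^{-0.9\alpha}$. With \eqref{regularity} this gives the first bound. The seminorms in $v$ are at most $C[e_0]S^{-\alpha}+C[e_0]_p(T/S)^\alpha$ and $C[U_j]S^{-\alpha}$, which gives the second.

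A function satisfying \eqref{remainder}, multiplied by a function of norm $O(S^{0.06\alpha})$, is small. The product $\Psi(\mu(x+h))\Psi(\mu(x-h))$ is negligible. This proves \eqref{induced}.

\emph{Step 4: correction beyond the new gate.} In the coordinates \eqref{child}, apply Lemma \ref{pencil} with the upper sign, $\lambda=S$, $u=u_n(\cdot/S)$ and $\Phi=\Gamma$. Call the result $F^0$. Here $t_0\ge1$, so $F^0$ has the support required in \eqref{admissible}. Enlarge $C_1(S)$ so that $|f^0|_0\le0.95C_1$.

On the set $|\theta|\le\pi/4$, $|p|\le1$, the function $\int\beta(\zeta)E(v+\zeta x/\ell)\,d\zeta-E(v)$ satisfies \eqref{remainder}, since $[E]\ell^{-\alpha}\le CS^{-0.9\alpha}$. On this set, therefore,
$$
e'+RF^0=\sec\theta\,\re\big(E(v)Z(x)\big)+\text{small}.
$$
For $|\theta|\ge\pi/8$ the function $e'+RF^0$ is itself small. Put
$$
e_0'=\chi(4p)(e'+RF^0),\qquad e_1'=e'+RF^0-e_0' .
$$
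These are supported in $|\theta|\le2\pi/3$, with $|p|\le1/2$ and $|p|\le T/4$ respectively, and $e_1'$ is negligible.

By \eqref{hilbert}, a small term supported in $|p|\le1$ has Hilbert transform $o(1)$. By \eqref{Phitail}, the cutoff changes the main term and its Hilbert transform by $o(1)$. By \eqref{Utail}, $E$ is negligible for $|v|\ge S^{-1/2}$, and elsewhere $\sec\theta=1+o(1)$. Hence \eqref{size} and \eqref{matrix} give
$$
|e_0'|_0\le0.89+o(1),\qquad|He_0'|_0\le(0.8+o(1))L .
$$
We also have $[e_0']_p\le CLS^{0.06\alpha}=o(S^{0.1\alpha})$ and $[e_0']=o(S^{3.5\alpha})$. Thus $e_0'$ and $e_1'$ satisfy \eqref{class} with $a=0.9$ when $S$ is large.

For general $\Lambda$ we use the same source $F^0$. Each function $r(\theta,p)$ is then replaced by $\Lambda^{-1}r(\theta,\Lambda p)$. Since $\alpha<1$, this multiplies the quantities in \eqref{class} by at most $\max(1,\Lambda^{-1})$. All support conditions persist for $\Lambda\ge0.99$, and $0.9/0.99<0.95$.
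\end{proof}

\section{Construction of the surface and proofs of the main results}

Fix $S\ge18$ so large that Lemma \ref{contraction} holds. Constants may now depend on $S$.

A \emph{frame} for an edge $\sigma$ of a polygon $P$ is an isometric embedding of a neighbourhood of $\sigma$ into $\mM$, together with affine coordinates $z=z_\sigma+Ay$ in which $\sigma$ is a gate and $P$ lies on the side $t\le0$. Its \emph{size} is the operator norm $|A|$, and its \emph{roundness} is
$$
\varrho(\sigma)=|\det A|/|A|^2\le1 .
$$
Both are measured with the metric at $z_\sigma$.

The Christoffel symbols of $\mM$ in affine coordinates have Riemannian norm at most $2$. So there is $c_0\in(0,1/10)$ such that, if $T|A|\le c_0$, the disc $|y|\le T$ lies in $\mM$ and its length element agrees with the constant one at $z_\sigma$ within a factor $1.001$.

A polygon is \emph{framed with size $\delta$} if every edge has a frame of size $\delta\le c_0/T$. A reduced source $F$ then defines on each edge $\sigma$ a datum $e_\sigma$. On $\cL_\sigma$ it is $IF(\gamma)/c$, where $\gamma$ is the geodesic ending along the given line and $c$ is as in \eqref{length}. We call $F$ \emph{$a$-admissible} if it is reduced and all these data are $a$-admissible. Since $c\le1$ on $\cL_\sigma$, this implies
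\begin{equation}\label{errorbound}
|IF|\le Ca .
\end{equation}
Every reduced source is $a$-admissible for some $a$, with $f^0=0$.

We now enlarge a polygon $P$ that is framed with size $\delta$. Let $0.995\delta\le\delta'\le\delta$.

For each edge $\sigma$ give the part of $\Sigma$ over $|y|\le T$ the metric pulled back from $\mM$. Let $b_\pm=\pm ih_\sigma$. Among the vertices $q_n$ with $4\pi\le\pm\psi_n<6\pi$, let $q_{n_\pm}$ be one farthest from $b_\pm$. Let $P_\sigma\subset\Sigma$ be the region bounded by $\sigma$, the two \emph{cuts} $[b_\pm,q_{n_\pm}]$ and the row between them. The cuts have lengths in $[T\delta/2,2T\delta]$. The angle of $P_\sigma$ at $q_{n_\pm}$ is acute, because the neighbouring vertex of the row is no farther from $b_\pm$. Glue $P_\sigma$ to $P$ along $\sigma$.

Two cuts now start at each vertex $b$ of $P$. Join them by a \emph{fan} of four triangles of curvature $\kappa$, each with a right angle at $b$ and legs of lengths in $[T\delta/2,2T\delta]$. Their other angles are acute, so all boundary angles of the resulting disc are less than $\pi$. Preserving this, replace each hypotenuse by a convex broken line slightly outside it, with edges shorter than $\delta'$.

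Call the result $P^*$. It is a polygon, except that the vertices of $P$ have become interior cone points of angle greater than $2\pi$. The subset $P$ is convex and lies in the interior of $P^*$. Every point of $P^*$ is within $3T\delta$ of $P$.

Frame each edge $\sigma_n$ of $P_\sigma$ by \eqref{child}, choosing $\Lambda$ so that the size is $\delta'$. Then $\Lambda\ge0.995/1.001>0.99$. We call $\sigma$ the \emph{parent} of $\sigma_n$. Give each edge of the fan at $b$ a frame of size $\delta'$ and roundness $1$, and let its parent be one of the edges of $P$ at $b$.

The frames can become very eccentric, so a step need not move an edge outward by a definite amount. The next lemma will nevertheless give completeness.

\begin{Lemma}\label{progress}
Let $o\in P$, and let $\sigma'$ be an edge of $P^*$ with parent $\sigma$. Then one of the following holds:
\begin{enumerate}
\item $d(o,\sigma')\ge d(o,\sigma)+\delta$ and $\varrho(\sigma')\ge\varrho(\sigma)/(2S)$;
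\item $d(o,\sigma')\ge d(o,\sigma)$ and $\varrho(\sigma')\ge S\varrho(\sigma)/3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A geodesic leaving $P$ through the interior of an edge stays in the half-plane attached to that edge. A geodesic leaving through a vertex $b$ stays in the fan, the sectors or the half-planes adjacent to $b$. So a shortest path from $o$ to $\sigma'$ leaves $P$ at a point of $\sigma$, and at $b$ if $\sigma'$ belongs to the fan at $b$. For a fan edge the rest of the path has length at least $T\delta/4$, and (1) holds.

Let $\sigma'=\sigma_n$ and $\xi=\e^{i\psi_{n+1/2}}$. Up to a scalar, the new frame has columns $A\xi$ and $A(i\xi)/S$. In the metric at $z_\sigma$, this matrix has determinant of modulus $|\det A|/S$ and norm at most $\delta$. Thus $\varrho(\sigma')\ge\varrho(\sigma)/(2S)$. If $|A\xi|\le\delta/S$, its norm is at most $\sqrt2\,\delta/S$, and (2) holds. Otherwise the distance from $\sigma$ to $\sigma'$ is at least $(T/(2S)-2)\delta\ge\delta$, and (1) holds.
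\end{proof}

\begin{Lemma}\label{step}
Let $F$ be an $a$-admissible source on $P$. Let $P'$ be obtained from $P^*$ by applying Lemma \ref{smoothing} at every cone point. For all sufficiently small $\rho$ there is a $0.96a$-admissible source $F'$ on $P'$ such that $F'=F$ over $P$ and $|\bar F'|\le Ca$ outside $P$. Here $C$ depends only on $S$.
\end{Lemma}

\begin{proof}
Let $\eta>0$. For each edge $\sigma$ of $P$ take $F^0_\sigma$ as in \eqref{admissible}. Choose a smooth $\tilde e_\sigma$ with
$$
\cN(\tilde e_\sigma)<a,\qquad\norm{e_\sigma+RF_\sigma^0-\tilde e_\sigma}\le\eta,
$$
and let $F^1_\sigma$ be given by Lemma \ref{contraction} for $\tilde e_\sigma$. Place $w^{-1}(F^0_\sigma+F_\sigma^1)$ on $P_\sigma$, and let $F^*$ be the sum of $F$ and these new terms. Then $|\bar F^*|\le2C_1a$ outside $P$.

Rays issuing from the supports of the new terms reach the row of their own $P_\sigma$ without meeting $P$. By compactness they avoid the smoothing discs when $\rho$ is small. So the new terms integrate exactly to $c\,R(F_\sigma^0+F_\sigma^1)$ over geodesics of $P'$ ending on that row, and to zero over geodesics ending on fan edges.

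It remains to compute the integral $V_\rho$ of $F$ over geodesics of $P'$. Let $V_0$ equal $c\,e_\sigma$ on the row of $P_\sigma$ and zero on fan edges. We claim that on each $\cL_{\sigma'}$
\begin{equation}\label{limit}
\norm{V_\rho-V_0}=O(\rho^{1-2\alpha}),
\end{equation}
with a constant depending on $P^*$ and $F$.

Cut small corners off $P$ to get a convex set $P^-$ which contains the support of $F$. For small $\rho$ it misses the discs and is convex in $P'$. Follow a geodesic of $P'$ backwards from its endpoint. If it reaches $P^-$ or leaves $P'$ before meeting a disc, then $V_\rho=V_0$.

Suppose that it meets a disc first. If $V_\rho\ne0$, then its part in $P^-$, continued straight ahead, passes within $O(\rho)$ of a vertex of $P$. If $V_0\ne0$, the same is true of the geodesic of $P$ on which $V_0$ evaluates $IF$. On $P$ the function $IF$ is Lipschitz and vanishes on geodesics ending at vertices. So both values are $O(\rho)$, and $|V_\rho-V_0|_0=O(\rho)$.

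For small $\rho$, a geodesic meets at most one disc after meeting the support of $F$. Otherwise, letting $\rho\to0$, we would find an interior point $z$ of $P$ and distinct vertices $b,b'$ with $d(z,b)+d(b,b')=d(z,b')$ in $P^*$. This is impossible, because $P$ is convex and its angle at $b$ is less than $\pi$. The passage through a disc takes time $O(\rho)$, with curvature $O(\rho^{-2})$. By the Jacobi equation, the differential of the geodesic flow from $\partial P'$ back to $P^-$ is $O(1/\rho)$ along such geodesics. So $V_\rho$ has Lipschitz constant $O(1/\rho)$, and \eqref{limit} follows by interpolation.

Consequently, on each $\cL_{\sigma'}$ the function $IF^*/c$ differs from a $0.95a$-admissible datum by $O(\eta+\rho^{1-2\alpha})$ in the norm $\norm\cdot$. That datum is given by Lemma \ref{contraction}, or is zero for a fan edge. In particular $IF^*$ has H\"older norm $O(\eta+\rho^{1-2\alpha})$ on the geodesics ending at any vertex of $P'$.

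Make $F^*$ reduced by Lemma \ref{vertex}, with $\tau$ depending only on $P^*$, and call the result $F'$. This changes $\bar F^*$ in supremum norm, and the data in H\"older norm, by $O(\eta+\rho^{1-2\alpha})$. None of these constants depends on $\eta$ or $\rho$. Since $\cN\le S^2\norm\cdot$, the lemma follows by taking first $\eta$ and then $\rho$ small.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose integers $n_k$ with $n_1\ge200$, $n_{k+1}\ge2n_k$ and $0.96^{n_k}\le\phi(2k)$. Put
$$
\delta_j=\frac{c_0}T\sum_{k\ge1}\frac1{n_k}\Big(1-\frac1{n_k}\Big)^j,\qquad j\ge0 .
$$
Then $T\delta_0\le c_0$, $0.995\delta_j\le\delta_{j+1}\le\delta_j$ and $\sum\delta_j=\infty$. Moreover
\begin{equation}\label{slow}
T(\delta_0+\dots+\delta_j)\le c_0\sum_{l\ge1}\min\Big(1,\frac{j+1}{n_l}\Big)\le c_0(k+2)\qquad\text{if }j<n_{k+1}.
\end{equation}

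Let $r_0$ be the radius of $B$, and write the given metric as $dr^2+J^2d\psi^2$ in polar coordinates at $o$. Replace $K$ by $\kappa+\chi_1(r)(K-\kappa)$, where $\chi_1$ is a cutoff equal to $1$ for $r\le r_0$ and to $0$ for $r\ge r_0+1$. Solve $J''=-KJ$ again with the same initial data. This gives a Cartan-Hadamard surface containing $B$. Inscribe in its strictly convex circle $r=r_0+2$ a polygon $P_0$ with edges shorter than $\delta_0$, and frame it with size $\delta_0$ and roundness $1$.

Suppose that $P_j$ is framed with size $\delta_j$ and carries finitely many admissible sources. Choose a convex set $P_j^-$, obtained by cutting off corners, which contains their supports, the ball $B$ and the earlier polygons. Construct $P_{j+1}$ with size $\delta_{j+1}$, and extend all the sources by Lemma \ref{step}. Take $\rho$ so small that the smoothing discs miss $P_j^-$ and that distances change by at most $2^{-j}$.

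New sources are introduced as follows. For each $k$ choose a sequence in $C_c^\infty(\operatorname{int}P_k^-)$ which is dense in $C^\infty(\operatorname{int}P_k^-)$. At stage $j$, take the first $j$ terms $f_0$ of each sequence with $k<j$. Make the source $f_0/2$ reduced by a change near the vertices of $P_j$, and add it to the collection.

The metric is eventually constant near each point. Thus $M=\bigcup P_j$ is a smooth simply connected surface with $K\le\kappa$ which contains $B$.

To prove completeness, take an edge $\sigma$ of $P_j$ and consider its chain of ancestors, starting in $P_0$. Suppose that, in an initial part of the chain, $k_1$ steps satisfy (1) of Lemma \ref{progress} and the other $k_2$ steps satisfy (2). The roundness starts at $1$ and never exceeds $1$. Hence $(S/3)^{k_2}\le(2S)^{k_1}$, and so $k_2\le2k_1$. At least a third of the steps in every initial part thus satisfy (1). As $\delta_j$ is non-increasing, summation by parts gives
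$$
d(o,\sigma)\ge\tfrac13(\delta_0+\dots+\delta_{j-1})-C .
$$
Therefore $d(o,\partial P_j)\to\infty$, and $M$ is complete.

Now follow one source, started from $f_0$, and let $F_j$ be its extension to $P_j$. The functions $\bar F_j$ stabilize on compact sets to some $f\in C^\infty(M)$. On $P_{j+1}\setminus P_j$ we have
$$
|f|\le C\,0.96^j,\qquad d(o,\cdot)\le C+3T(\delta_0+\dots+\delta_j),
$$
with constants depending on the source. If $n_k\le j<n_{k+1}$ and $k$ is large, then $d(o,\cdot)\le2k$ there by \eqref{slow}, while $0.96^j\le\phi(2k)$. Hence $f\in C_\phi(M)$.

Let $\gamma$ be a geodesic of $M$. Its intersection with the convex set $P_j^-$ is a segment. Since $F_j$ is supported over $P_j^-$, formulas \eqref{split} and \eqref{errorbound} give
$$
\Big|\int_{\gamma\cap P_j^-}f\,ds\Big|\le C\,0.96^j .
$$
The sets $P_j^-$ exhaust $M$, so $If(\gamma)=0$. Finally, if $f_0$ came from the $k$th sequence, then $f=f_0$ on $P_k^-$. The functions $f$ obtained in this way are therefore dense in $C^\infty(M)$.
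\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm2} with $\kappa=-1$ to a ball in $H^2$. Multiply a non-zero function in the kernel by a small constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
The closed ball $B_n$ of radius $n$ about $o$ is a simple manifold. By \cite{PU05}, every smooth function on a simple manifold is the fibrewise integral of a smooth function on the unit tangent bundle which is constant along the geodesic flow.

Choose a sequence $u_k\in C_c^\infty(M)$ such that a continuous function orthogonal to all $u_k$ is zero. The result just quoted and Santal\'o's formula give constants $A_n$ such that, for all continuous $f$,
$$
\Big|\int_{B_n}fu_k\,dV\Big|\le A_n\sup_\gamma\Big|\int_{\gamma\cap B_n}f\,ds\Big|,\qquad k\le n .
$$
A geodesic meets $B_{j+1}$ in a segment of length at most $2(j+1)$. If $f\in C_\phi(M)$ and $If=0$, the supremum is therefore at most $C\sum_{j\ge n}(j+1)\phi(j)$. Choose $\phi$ so that $A_n\sum_{j\ge n}(j+1)\phi(j)\to0$. Then $f$ is orthogonal to every $u_k$, and so $f=0$.
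\end{proof}

\begin{thebibliography}{GGSU19}

\bibitem[Arm94]{Arm94} D. H. Armitage, \emph{A non-constant continuous function on the plane whose integral on every line is zero}, Amer. Math. Monthly 101 (1994).

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bom93]{Bom93} J. Boman, \emph{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. 61 (1993).

\bibitem[GGSU19]{GGSU19} C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier 69 (2019).

\bibitem[GLT19]{GLT19} C. Guillarmou, M. Lassas and L. Tzou, \emph{X-ray transform in asymptotically conic spaces}, arXiv:1910.09631.

\bibitem[GT87]{GT87} M. Gromov and W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987).

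\bibitem[Hel94]{Hel94} S. Helgason, \emph{Geometric analysis on symmetric spaces}, American Mathematical Society, 1994.

\bibitem[Hel99]{Hel99} S. Helgason, \emph{The Radon transform}, second edition, Birkh\"auser, 1999.

\bibitem[Jen04]{Jen04} S. R. Jensen, \emph{Sufficient conditions for the inversion formula for the $k$-plane Radon transform in $\mR^n$}, Math. Scand. 94 (2004).

\bibitem[JR26]{JR26} S. R. Jathar and J. Railo, \emph{Counterexamples to uniqueness for a discrete X-ray transform under quadratic decay}, arXiv:2611.01294.

\bibitem[Kur94]{Kur94} \'A. Kurusa, \emph{Support theorems for totally geodesic Radon transforms on constant curvature spaces}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem[Leh16]{Leh16} J. Lehtonen, \emph{The geodesic ray transform on two-dimensional Cartan-Hadamard manifolds}, arXiv:1612.04800.

\bibitem[LRS18]{LRS18} J. Lehtonen, J. Railo and M. Salo, \emph{Tensor tomography on Cartan-Hadamard manifolds}, Inverse Problems 34 (2018).

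\bibitem[Muk77]{Muk77} R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR 232 (1977).

\bibitem[PU05]{PU05} L. Pestov and G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005).

\bibitem[TT26]{TT26} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem[VZ22]{VZ22} A. Vasy and E. Zachos, \emph{The X-ray transform on asymptotically conic spaces}, arXiv:2204.11706.

\bibitem[Zal82]{Zal82} L. Zalcman, \emph{Uniqueness and nonuniqueness for the Radon transform}, Bull. London Math. Soc. 14 (1982).

\end{thebibliography}

\end{document}
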